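# A short construction of endo-rigid Boolean algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that for every uncountable cardinal $\lambda$ there is an atomless, ccc, endo-rigid, indecomposable Boolean algebra of cardinality $\lambda^{\aleph_0}$ and density $\lambda$. We give a short, self-contained proof in ZFC. The algebra is built inside a measure algebra so that every element has dyadic rational measure. This invariant replaces the hardest part of the original argument, and a direct enumeration replaces the black box.

## 1. Introduction

We use Boolean ring notation: $ab$ is the meet, $a+b$ the symmetric difference, and $1+a$ the complement. Homomorphisms preserve $1$. We write $B{\restriction}b=\{y\in B:y\le b\}$ and $\mathfrak c=2^{\aleph_0}$. The *density* of $B$ is the least size of a set of nonzero elements having a member below each nonzero element of $B$.

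For an endomorphism $h$ of $B$, let $\operatorname{ExKer}(h)$ be the ideal
$$\{b_0\vee b_1:\ h(b_0)=0,\ \text{and } h(y)=y\text{ for all }y\le b_1\}.$$
The algebra $B$ is *endo-rigid* if $B/\operatorname{ExKer}(h)$ is finite for every $h$. It is *indecomposable* if there are no ideals $I_0,I_1$, neither having a largest element, such that $I_0\cap I_1=\{0\}$ and $I_0\cup I_1$ generates a maximal ideal.

**Theorem.** *For every uncountable cardinal $\lambda$ there is a Boolean algebra $B$ such that:*

1. *$B$ is atomless and ccc;*
2. *$B$ has cardinality $\lambda^{\aleph_0}$ and density $\lambda$;*
3. *$B$ is endo-rigid and indecomposable;*
4. *$B$ carries a strictly positive, finitely additive probability measure whose values are dyadic rationals.*

**Previous results.** Shelah [4] constructed an endo-rigid algebra using $\diamondsuit$, and then CH. Monk [2] obtained one of size $\mathfrak c$ in ZFC. Statements 1–3 are due to Shelah [5]. In the revised version [6] they form Main Theorem 3.1 for $\operatorname{cf}\lambda>\aleph_0$, and countable cofinality is handled by a variant of the argument. That proof depends on the black box theorems of [7]. I know of no other proof for general $\lambda$.

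**What is new.** Statement 4 does not appear in [5, 6]. The main contribution is the proof, which makes three simplifications.

- A long structural analysis in [6, 3.5–3.10] shows that no infinite subalgebra is $\aleph_1$-compact. We replace it by one observation: a convergent series of positive terms has uncountably many subsums, whereas our measure takes countably many values.
- We use no black box, games, models or stationary sets. We list all countable pieces of data in a suitable order. The cofinality of $\lambda$ plays no role.
- The elements that we promise to omit lie in a region where the new generator adds nothing. This removes the case analysis of endomorphisms in the proof of [6, 3.11].

Beyond elementary set theory and Boolean algebra, we use only the basic facts about product measure listed in Section 2. The proof ends in Section 4. Section 5 recovers Shelah's supplementary result on $2^{\lambda^{\aleph_0}}$ such algebras.

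**Borrowed ideas.** From Shelah [5, 6] come the generators built along branches of $\lambda^{<\omega}$ and the strategy of omitting their would-be images. Our enumeration is a stripped-down form of the counting behind his black box. Playing $\mathfrak c$ almost disjoint choices against fewer than $\mathfrak c$ promises is due to Monk. The use of an element free over a countable set is credited in [6] to Monk and Nyikos. Subtracting two candidate extensions is familiar from module theory [1]. Plebanek [3] used measure algebras to construct spaces $C(K)$ with few operators.

## 2. Adjoining one element

Fix an uncountable $\lambda$ and put $T=\lambda^{<\omega}$. The letters $L,N$ always denote countable subsets of $\lambda$.

Let $(M,\mu)$ be the measure algebra of the fair-coin product measure on $2^T$. It is complete and ccc, and $\mu$ is strictly positive and countably additive. Let $x_t$ be the event that coordinate $t$ equals $1$. Let $F$ be the subalgebra generated by all the $x_t$. Call a subalgebra *dyadic* if $\mu$ takes only dyadic rational values on it. Thus $F$ is dyadic, and $|F|=\lambda$.

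Let $M_N$ be the $\sigma$-subalgebra generated by $\{x_t:t\in N^{<\omega}\}$. It has size at most $\mathfrak c$ and is atomless if $N\neq\emptyset$. Every countable subset of $M$ lies in some $M_N$. In particular, $|M|\le\lambda^{\aleph_0}$.

Flipping coordinate $t$ induces a measure-preserving automorphism $\tau_t$ of $M$. It sends $x_t$ to $1+x_t$ and fixes the other generators. If $t\notin N^{<\omega}$, it fixes $M_N$ pointwise. This gives a splitting property.

**(S)** *If $D\subseteq M\setminus\{0\}$ and $|D|<\lambda$, then some $x_t$ splits every $d\in D$, that is, $0<dx_t<d$.*

Indeed, fewer than $\lambda$ countable sets cannot cover $\lambda$. So some $\tau_t$ fixes every $d\in D$, and it then interchanges $dx_t$ and $d(1+x_t)$.

For $\eta\in\lambda^\omega$, define the subalgebra
$$\operatorname{Fix}(\eta)=\{z\in M:\ \tau_{\eta\restriction n}(z)=z\text{ for all large }n\}.$$
Clearly
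$$F\subseteq\operatorname{Fix}(\eta),\qquad\text{and}\qquad M_N\subseteq \operatorname{Fix}(\eta)\ \text{ whenever }\operatorname{ran}\eta\not\subseteq N.\tag{1}$$

A *partition* is a sequence $(d_n)_{n<\omega}$ of disjoint nonzero elements whose join in $M$ is $1$. All infinite joins and meets are taken in $M$. For a subalgebra $A$, the subalgebra generated by $A$ and $a$ is $A[a]=\{b+ca:b,c\in A\}$.

**Lemma 1.** *Let $(d_n)$ be a partition in $M_L$, let $\eta\in\lambda^\omega$ with $\operatorname{ran}\eta\not\subseteq L$, and let $\sigma\in\{0,1\}^\omega$. Put*
$$a=\bigvee_n d_n\,(x_{\eta\restriction n}+\sigma_n).$$
*Let $A$ be a subalgebra with $F\cup\{d_n:n<\omega\}\subseteq A\subseteq\operatorname{Fix}(\eta)$. Then:*

(a) *$\tau_{\eta\restriction n}(a)=a+d_n$ for all large $n$. If $\nu\ne\eta$ and $\operatorname{ran}\nu\not\subseteq L$, then $a\in\operatorname{Fix}(\nu)$.*

(b) *$d_nz\in A$ for all $z\in A[a]$ and all $n$. In particular, $A$ is dense in $A[a]$.*

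(c) *$A[a]\cap\operatorname{Fix}(\eta)=A$.*

(d) *If $A$ is dyadic, so is $A[a]$.*

*Proof.* (a) If $t\notin L^{<\omega}$, then $\tau_t$ fixes every $d_m$. So $\tau_t(a)=a+d_n$ if $t=\eta{\restriction}n$, and $\tau_t(a)=a$ if $t$ is not an initial segment of $\eta$. Both assertions follow.

(b) We have $d_na=d_n(x_{\eta\restriction n}+\sigma_n)\in A$.

(c) Let $z=b+ca$ with $b,c\in A$. For large $n$ we have $\tau_{\eta\restriction n}(z)=z+cd_n$. If $z\in\operatorname{Fix}(\eta)$, there is therefore a $k$ with $cd_n=0$ for all $n>k$. Then $ca=\sum_{n\le k}cd_na\in A$, so $z\in A$.

(d) Since $\mu(b+ca)=\mu((b+c)a)+\mu(b)-\mu(ba)$, it suffices to show that $\mu(ca)$ is dyadic for every $c\in A$. For large $n$, the map $\tau_{\eta\restriction n}$ interchanges $cd_na$ and $cd_n(1+a)$, so $\mu(cd_na)=\frac12\mu(cd_n)$. Hence the series in
$$\mu(ca)=\tfrac12\mu(c)+\sum_n\Big(\mu(cd_na)-\tfrac12\mu(cd_n)\Big)$$
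has only finitely many nonzero terms. Each term is dyadic by (b). ∎

## 3. The construction

### Ranks

List the countable subsets of $\lambda$ in a transfinite sequence $(C_\xi)$ along which $\sup(C_\xi\cap\omega_1)$ is nondecreasing. Define the *rank* of $N$ by
$$\rho(N)=\min\{\xi:N\subseteq C_\xi\}.$$
It has three properties.

- **(R1)** If $N\subseteq N'$, then $\rho(N)\le\rho(N')$.
- **(R2)** There are at most $\mathfrak c$ sets of each rank.
- **(R3)** For every $L$, some $\gamma<\lambda$ belongs to no set of rank at most $\rho(L)$.

The first two are immediate. For the third, take any countable ordinal $\gamma>\sup(C_{\rho(L)}\cap\omega_1)$.

### Tasks

A *task* consists of:

- countable sets $L\subseteq N$, with $N$ infinite and $\rho(L)<\rho(N)$;
- a partition $(d_n)$ in $M_L$;
- disjoint elements $e_n\le d_0$ of $M_N$, for $n<\omega$, with $e_n\neq0$ for $n\ge1$;
- elements $y_t\in M_N$, for $t\in N^{<\omega}$.

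The intended example is $e_n=d_0h(d_n)$ and $y_t=h(x_t)$, where $h$ is an unwanted endomorphism.

Given a task, put $w=d_0+\bigvee_ne_n$. For a surjection $\eta:\omega\to N$ and $\sigma\in\{0,1\}^\omega$, put
$$a(\eta,\sigma)=\bigvee_n d_n(x_{\eta\restriction n}+\sigma_n),\qquad u(\eta,\sigma)=\bigvee_n e_n(y_{\eta\restriction n}+\sigma_n),$$
$$Z(\eta,\sigma)=\{u(\eta,\sigma),\ u(\eta,\sigma)+w\}.$$
All these elements lie in $M_N$, and the members of $Z(\eta,\sigma)$ lie below $d_0$. We shall adjoin one element $a(\eta,\sigma)$ and promise to omit $Z(\eta,\sigma)$.

The *rank* of a task is $\rho(N)$. By (R2), there are at most $\mathfrak c$ tasks of each rank. Enumerate all tasks by ordinals $\alpha<\Lambda$ so that ranks are nondecreasing and **each task has fewer than $\mathfrak c$ predecessors of its own rank**. Write $L_\alpha,N_\alpha$ for the two sets of task $\alpha$.

### The recursion

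We build an increasing chain $(B_\alpha)_{\alpha\le\Lambda}$ of subalgebras of $M$, starting with $B_0=F$ and taking unions at limits. Call $\alpha$ *active* if the partition of task $\alpha$ lies in $B_\alpha$.

If $\alpha$ is inactive, let $B_{\alpha+1}=B_\alpha$. If it is active, we choose a surjection $\eta_\alpha:\omega\to N_\alpha$ and a sequence $\sigma^\alpha$, and put
$$a_\alpha=a(\eta_\alpha,\sigma^\alpha),\qquad Z_\alpha=Z(\eta_\alpha,\sigma^\alpha),\qquad B_{\alpha+1}=B_\alpha[a_\alpha].$$
We maintain the following conditions.

- **(i)** $B_\alpha\subseteq\operatorname{Fix}(\eta_\alpha)$ if $\alpha$ is active.
- **(ii)** $B_\alpha$ is dyadic, and $F$ is dense in it.
- **(iii)** $Z_\beta\cap B_\alpha=\emptyset$ for all active $\beta<\alpha$.

Conditions (ii) and (iii) persist at limit and inactive stages. So let $\alpha$ be active. Write $A=B_\alpha$, and drop the index $\alpha$ from the data of the task.

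**Step 1: the available branches.** Let $H$ be the set of surjections $\omega\to N$ different from all earlier $\eta_\beta$. If $\eta_\beta$ has range $N$, then $\beta$ has the same rank as $\alpha$. Hence $|H|=\mathfrak c$.

For $\beta\le\alpha$ we have $\rho(L_\beta)<\rho(N_\beta)\le\rho(N)$, so $N\not\subseteq L_\beta$ by (R1). By (1) and Lemma 1(a), it follows that $A\subseteq\operatorname{Fix}(\eta)$ for every $\eta\in H$. Thus Lemma 1 applies to $A$ and $a(\eta,\sigma)$, for all $\eta\in H$ and all $\sigma$.

**Step 2: the new promise.** We claim that for each $\eta\in H$ there is a $\sigma$ with $Z(\eta,\sigma)\cap A=\emptyset$.

Otherwise the additive group $A\cup(A+w)$ contains $u(\eta,\sigma)$ for every $\sigma$. It then contains
$$E_\sigma=u(\eta,\sigma)+u(\eta,\bar0)=\bigvee\{e_n:\sigma_n=1\},$$
where $\bar 0$ is the zero sequence. As $E_\sigma w=0$, one of the numbers $\mu(E_\sigma)$ and $\mu(E_\sigma)+\mu(w)$ is dyadic. So $\mu(E_\sigma)=\sum_n\sigma_n\mu(e_n)$ takes only countably many values.

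But the numbers $\mu(e_n)$, $n\ge1$, are positive and tend to $0$. Take a subsequence in which each term is at most a third of the preceding one. Its $\mathfrak c$ subsums are distinct. This contradiction proves the claim.

Fix such a $\sigma$ for each $\eta\in H$, and write $a^\eta=a(\eta,\sigma)$ and $Z^\eta=Z(\eta,\sigma)$. By Lemma 1(b), every element of $A[a^\eta]$ below $d_0$ belongs to $A$. Hence $Z^\eta\cap A[a^\eta]=\emptyset$.

**Step 3: the old promises.** Let $z\in Z_\beta$ for an active $\beta<\alpha$. By (iii), $z\notin A$.

Suppose $\beta$ has smaller rank than $\alpha$. Then $N\not\subseteq N_\beta$, so $z\in M_{N_\beta}\subseteq\operatorname{Fix}(\eta)$ for every $\eta\in H$. By Lemma 1(c), $z$ belongs to none of the algebras $A[a^\eta]$.

Fewer than $\mathfrak c$ elements $z$ remain. Each belongs to at most one $A[a^\eta]$, since for distinct $\eta,\nu\in H$, Lemma 1(a) and (c) give
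$$A[a^\eta]\cap A[a^\nu]\subseteq A[a^\eta]\cap\operatorname{Fix}(\eta)=A.$$
So there is an $\eta\in H$ such that $A[a^\eta]$ misses every earlier $Z_\beta$. Take this $\eta$ and its $\sigma$ as $\eta_\alpha$ and $\sigma^\alpha$.

Now (i) holds by Step 1, (ii) is preserved by Lemma 1(b) and (d), and (iii) is preserved by Steps 2 and 3. This completes the recursion. Put $B=B_\Lambda$.

**Lemma 2.** *Suppose $z\in B$ lies in the subalgebra generated by $F\cup M_L$. Then $z$ lies in the subalgebra generated by $F$ and the $a_\beta$ with $\rho(N_\beta)\le\rho(L)$. Consequently, every task whose partition lies in $B$ is active.*

*Proof.* We may assume $z\notin F$. Then $z\in B_{\beta+1}\setminus B_\beta$ for some active $\beta$. By Lemma 1(c), $z\notin\operatorname{Fix}(\eta_\beta)$, so $N_\beta\subseteq L$ by (1). Thus $\beta$ and all earlier tasks have rank at most $\rho(L)$, which proves the first assertion.

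For the second, apply the first to the members of the partition of task $\alpha$. They lie in $M_{L_\alpha}$, and $\rho(L_\alpha)<\rho(N_\alpha)$, so they lie in $B_\alpha$. ∎

## 4. Proof of the theorem

### 4.1. Measure, density and size

The algebra $B$ is dyadic by (ii), ccc because $M$ is, and atomless by (S).

Let $0\ne b\in B$. Since $F$ is dense in $B$, the density of $B{\restriction}b$ is at most $\lambda$. If $D$ is a set of fewer than $\lambda$ nonzero elements, take $x_t$ splitting $b$ and all members of $D$. No member of $D$ lies below the nonzero element $bx_t$. So the density is exactly $\lambda$.

Choose $c\in F$ with $0<c<b$. Halving $c$ repeatedly gives a partition $(d_n)$ in $F$ with $d_0=1+c$. Choose $L$ with all $d_n\in M_L$, and choose $\gamma$ by (R3). There are $\lambda^{\aleph_0}$ countably infinite sets $N\supseteq L\cup\{\gamma\}$. Each occurs in a task $\alpha$ with this $L$ and this partition: take any disjoint nonzero $e_n\le d_0$ in $M_N$, and $y_t=0$.

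These tasks are active. For large $n$, the map $\tau_{\eta_\alpha\restriction n}$ sends $ca_\alpha$ to $ca_\alpha+d_n$. So by (i),
$$ca_\alpha\in B_{\alpha+1}\setminus B_\alpha.\tag{2}$$
Therefore $|B{\restriction}b|=\lambda^{\aleph_0}$. Taking $b=1$, we have proved statements 1, 2 and 4.

### 4.2. Endo-rigidity

Let $h$ be an endomorphism of $B$.

**Lemma 3.** *For every $e\in B$, the set $\{e\,h(b):b\in B,\ be=0\}$ is finite.*

*Proof.* Suppose not. Then $e\ne0$. Put $g(b)=e\,h(b)$; this map preserves sums and products. Call $v\in B$ *large* if $g[B{\restriction}v]$ is infinite. The elements that are not large form an ideal, and $1+e$ is large. So there is an ultrafilter $q$ of $B$ that contains $1+e$ and consists of large elements. Let
$$m=\inf\{\mu(g(v)):v\in q\}.$$

Choose a decreasing sequence $(v_n)$ in $q$, with $v_0=1$ and $v_1=1+e$, such that for $n\ge1$
$$\mu(v_{n+1})\le2^{-n},\qquad \mu(g(v_{n+1}))\le m+2^{-n},\qquad g(v_n+v_{n+1})\neq0.$$
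Each requirement survives shrinking $v_{n+1}$, so it suffices to meet them separately. For the first, $q$ contains one of the $2^n$ cells determined by $n$ generators of $F$. The second can be met by the definition of $m$. For the third, the large element $v_n$ splits into two parts with nonzero $g$-images, and one of these parts is in $q$.

Put $d_n=v_n+v_{n+1}$ and $e_n=g(d_n)$. Then $(d_n)$ is a partition in $B$ with $d_0=e$. The $e_n$ are disjoint, lie below $d_0$, and are nonzero for $n\ge1$. The element
$$w=d_0+\bigvee_ne_n=\bigwedge_ng(v_n)$$
has measure $m$. For $v\in q$ we have $\mu(w\,g(v))=\lim_n\mu(g(v_nv))\ge m$, so $w\le g(v)$. Since $q$ is an ultrafilter,
$$w\,g(b)\in\{0,w\}\quad\text{for all }b\in B.\tag{3}$$

Choose $L$ with all $d_n,e_n\in M_L$, and choose $\gamma$ by (R3). Closing off in $\omega$ steps, find a countably infinite $N\supseteq L\cup\{\gamma\}$ such that $y_t:=h(x_t)\in M_N$ for all $t\in N^{<\omega}$. These data form a task $\alpha$, which is active by Lemma 2.

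Write $\eta=\eta_\alpha$ and $\sigma=\sigma^\alpha$. For every $n$,
$$e_n\,g(a_\alpha)=g(d_na_\alpha)=g\big(d_n(x_{\eta\restriction n}+\sigma_n)\big)=e_n(y_{\eta\restriction n}+\sigma_n).$$
As $g(a_\alpha)\le d_0$, this gives $g(a_\alpha)=u(\eta,\sigma)+w\,g(a_\alpha)$. By (3), $g(a_\alpha)\in Z_\alpha$. But $g(a_\alpha)\in B$, contradicting (iii). ∎

Consider the ideal
$$J=\{b\in B:\ h(y)\le y\text{ for all }y\in B{\restriction}b\}.$$

**Lemma 4.** *$B/J$ is finite, and $h(y)=y\,h(b)$ whenever $y\le b\in J$.*

*Proof.* Suppose $B/J$ is infinite. Then there are disjoint elements $b_n\notin J$, for $n<\omega$. Shrinking them, we may assume $h(b_n)\not\le b_n$.

The set $\{(1+b_n)h(y):y\le b_n\}$ has a nonzero member, and it is finite by Lemma 3. Let $c_n$ be a minimal nonzero member. Then $c_n\le h(b_n)$. The set is closed under multiplication by each $h(z)$, so $c_nh(z)\in\{0,c_n\}$ for all $z\in B$.

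By (S), some $x\in F$ splits every $c_n$. Replacing $x$ by $1+x$ if necessary, we may assume that $c_nh(x)=0$ for infinitely many $n$. For these $n$,
$$x\,h\big(b_n(1+x)\big)\ \ge\ xc_n\ >\ 0.$$
The elements on the left are pairwise disjoint. This contradicts Lemma 3 for $e=x$.

For the second assertion, multiply $h(b)=h(y)+h(b+y)$ by $y$, and use $h(y)\le y$ and $h(b+y)\le b+y$. ∎

If $b\in J$, then $b=(b+h(b))\vee h(b)$. By Lemma 4, $h$ sends the first part to $0$ and is the identity below the second. Thus $J\subseteq\operatorname{ExKer}(h)$, and $B$ is endo-rigid.

### 4.3. Indecomposability

Let $I_0,I_1$ be ideals with $I_0\cap I_1=\{0\}$ that generate a maximal ideal $P$. Put $u=\bigvee I_0\in M$. Every member of $I_1$ is disjoint from $u$. Writing $b\in P$ as $b_0\vee b_1$ with $b_i\in I_i$, we see that
$$bu\in I_0\quad\text{and}\quad b(1+u)\in I_1\qquad\text{for all }b\in P.\tag{4}$$

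Choose $L$ with $u\in M_L$, choose $\gamma$ by (R3), and put $t=\langle\gamma\rangle$. Let $x$ be whichever of $x_t$ and $1+x_t$ lies in $P$. By (4), $xu\in B$.

By Lemma 2, $xu$ lies in the subalgebra generated by $F$ and the $a_\beta$ with $\rho(N_\beta)\le\rho(L)$. The automorphism $\tau_t$ maps $F$ onto itself. It fixes these $a_\beta$ because $\gamma\notin N_\beta$, and it fixes $u$ because $\gamma\notin L$. Hence $(1+x)u=\tau_t(xu)\in B$, and so $u\in B$.

Now either $u\in P$ or $1+u\in P$. By (4), in the first case $u$ is the largest element of $I_0$, and in the second $1+u$ is the largest element of $I_1$. So $B$ is indecomposable, and the theorem is proved. ∎

## 5. Many such algebras

The supplementary result at the end of [6, §3] can be obtained from subalgebras of the same $B$. Put $\kappa=\lambda^{\aleph_0}$.

**Corollary.** *There are $2^\kappa$ algebras as in the theorem such that every homomorphism from one of them to another has finite range. In each of them, every nonzero relative algebra has size $\kappa$ and density $\lambda$.*

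*Proof.* Call a family $\mathcal L$ of countable subsets of $\lambda$ *cofinal* if every countable subset of $\lambda$ is contained in a member of $\mathcal L$. For such a family define a continuous chain $B^{\mathcal L}_\alpha\subseteq B_\alpha$ as follows. Start with $F$. At stage $\alpha$, adjoin the element $a_\alpha$ already constructed if $L_\alpha\in\mathcal L$ and the partition of task $\alpha$ lies in $B_\alpha^{\mathcal L}$. Otherwise do nothing. Let $B^{\mathcal L}$ be the union.

Lemma 1(c) gives
$$z\in B^{\mathcal L}_{\beta+1}\setminus B^{\mathcal L}_\beta\quad\Longrightarrow\quad z\notin\operatorname{Fix}(\eta_\beta),\ \text{ and hence }\ z\in B_{\beta+1}\setminus B_\beta.\tag{5}$$
So the proof of Lemma 2 applies to $B^{\mathcal L}$ and its own generators. In particular, $a_\alpha\in B^{\mathcal L}$ whenever $L_\alpha\in\mathcal L$ and the partition of task $\alpha$ lies in $B^{\mathcal L}$.

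Every set $L$ chosen in Section 4 can be taken in $\mathcal L$. That section therefore applies to $B^{\mathcal L}$. Moreover, Lemmas 3 and 4 hold for every homomorphism $h:B^{\mathcal L}\to B$, with $e$ and the arguments of $h$ ranging over $B^{\mathcal L}$. Their proofs need the values of $h$ only to lie in $B$, so that (iii) applies.

Suppose $\mathcal L'$ and $\mathcal L\setminus\mathcal L'$ are cofinal, and $h:B^{\mathcal L}\to B^{\mathcal L'}$ has infinite range. Since $B^{\mathcal L}/J$ is finite, $h(b)\neq0$ for some $b\in J$. Take $c\in F$ with $0<c<h(b)$. By Lemma 4, $h$ is the identity below $c$.

Choose a task $\alpha$ for this $c$ as in 4.1, with $L_\alpha\in\mathcal L\setminus\mathcal L'$. Then $ca_\alpha\in B^{\mathcal L}$, so $ca_\alpha=h(ca_\alpha)\in B^{\mathcal L'}$. By (2) and (5), this element can enter $B^{\mathcal L'}$ only at stage $\alpha$. But nothing is adjoined to $B^{\mathcal L'}$ at that stage, a contradiction.

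It remains to find $2^\kappa$ families with pairwise cofinal differences. There are $\kappa$ countable subsets of $\lambda$, and each has $\kappa$ countable supersets. By a recursion of length $\kappa$, choose distinct countable sets $L_{C,i}\supseteq C$ for all countable $C\subseteq\lambda$ and all $i<\kappa$. For $X\subseteq\kappa$, let $\mathcal L_X$ consist of the sets $L_{C,i}$ with $i\in X$. Then $\mathcal L_X\setminus\mathcal L_Y$ is cofinal whenever $X\not\subseteq Y$. Now let $X$ range over $2^\kappa$ pairwise incomparable subsets of $\kappa$. ∎
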